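\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{myclaim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\ensuremath{\textup{\textsc{Opt}}}}
\newcommand{\swm}{\ensuremath{\mathrm{SWM}}}
\newcommand{\cm}{c_{\max}}

\title{A Short Proof of the Welfare-to-Profit Theorem\\
for Item Pricing with Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a theorem of Elbassioni, Fouz and Swamy on {\em profit maximization} in
combinatorial auctions with at most $\cm$ copies of each item. It says that item prices
can recover the optimum social welfare up to a factor of $O(\log\cm)$ for subadditive
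valuations, and up to $O(\alpha\log\cm)$ whenever an algorithm verifies an integrality
gap of $\alpha$ for a packing LP for the welfare problem. The original proof takes its
prices from the duals of a sequence of LPs, and then rounds a primal solution so as to
respect those prices.

We derive the theorem from one elementary lemma: {\em every} feasible allocation of
welfare $W$ can be turned into a solution of profit at least $W/(1+\ln\cm)$. The prices
are obtained by scaling down a minimal price vector under which each allotted set costs at
least its value. The proof uses no LP duality, improves the constants, and allows any
$\alpha$-approximation algorithm for welfare in place of one that verifies an integrality
gap.
\end{abstract}

\section{Introduction}\label{intro}
How much of the value in a market can a seller collect if she must put a single price on
each item? Suppose that she has $m$ items, each in limited supply, and faces $n$ customers
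with known valuations for sets of items. She chooses the prices and decides who receives
what. She may not oversell an item, and she may not give a customer a set whose price
exceeds its value to that customer. Her profit is then at most $\OPT_\swm$, the optimum of
the {\em social-welfare-maximization} (SWM) problem, which ignores prices and asks for an
allocation of largest total value.

The main theorem of Elbassioni, Fouz and Swamy~\cite[Theorems 1.1 and 3.6]{EFS} is an
algorithmic converse, with a loss that is logarithmic in the largest supply $\cm$. Its
proof solves an LP-relaxation of the SWM problem for a geometric sequence of capacity
vectors. A lemma of Cheung and Swamy~\cite{CS08} shows that either one of the dual
solutions gives good prices, or the unit-capacity instance has large welfare. In the first
case a fractional allocation must be rounded so that it stays affordable and keeps its
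profit. This takes the convex decomposition of Carr and Vempala~\cite{CV02} for general
valuations, and a separate randomized rounding for subadditive ones. In the second case an
SWM algorithm is run with unit capacities.

\medskip
\noindent{\bf Our results.\ }
We give a short proof of the theorem, in the following sharper form.

\begin{theorem}\label{results}
(i) For subadditive valuations, a solution with expected profit at least
$\OPT_\swm/\bigl(2(1+\ln\cm)\bigr)$ can be found in polynomial time.

\noindent
(ii) For any class of valuations whose SWM problem has an $\alpha$-approximation
algorithm, a solution with profit at least $\OPT_\swm/\bigl(\alpha(1+\ln\cm)\bigr)$ can be
found in polynomial time.
\end{theorem}

Under the hypotheses of~\cite{EFS}, the bounds also hold against the LP optimum, as they
do there (Theorem~\ref{mainthm}). The factors obtained in~\cite{EFS} are
$4(1+\epsilon)H_{\cm}$ and $4\alpha(1+\epsilon)H_{\cm}$ respectively, where
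$H_k=1+\frac12+\dots+\frac1k$.

Our algorithm calls the SWM algorithm once and then prices the allocation it returns.
Starting from high prices, we lower them one at a time as far as possible, subject to every
allotted set costing at least its value. We then multiply all the prices by the best common
factor. The whole analysis is Lemma~\ref{price}, which consists of a double count and an
integral, and is the same for all valuations. We need no sequence of capacities, no dual
solutions, no rounding against prices, and no case distinction.

Part (ii) relies on no outside result. Part (i) needs a welfare algorithm to call, and
like~\cite{EFS} we use Feige's algorithm for unit capacities~\cite{F09}. Some such input is
unavoidable, because for $\cm=1$ part (i) is itself a constant-factor approximation for
subadditive welfare.

\medskip
\noindent{\bf Related work.\ }
The plan of first fixing an allocation, and then pricing it as a single-minded instance
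with unlimited supply, is due to Aggarwal and Hartline~\cite{AH06}. It is discussed
in~\cite{EFS}, where it is combined with the algorithm of Briest and Krysta~\cite{BK06} and
found to give only $O\bigl(\alpha(\log m+\log\cm)\bigr)$. To avoid the $\log m$ term, one
needs an $O(\log B)$ guarantee against the total value for single-minded customers, where
each item is wanted by at most $B$ of them. Such a guarantee follows from~\cite{CS08} (see
also~\cite{CDKT19}), so the statement of Lemma~\ref{price} is known up to a constant factor.
However, that derivation uses the same sequence of dual LPs that underlies~\cite{EFS}.
Chawla et al.~\cite{CDKT19} give a greedy algorithm that avoids LPs, with a guarantee of
$O(B)$. Anshelevich and Sekar~\cite{AS16} place the algorithms of~\cite{CS08,EFS} in a
common charging framework and add welfare guarantees to them. Our contribution is the
direct proof of Lemma~\ref{price}, which we have not seen elsewhere.

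Both steps of that proof have precedents. Trying all multiples of one price vector is the
idea behind single-price algorithms~\cite{GHKKKM05,BBM08}. Chawla, Teng and
Tzamos~\cite{CTT19}, building on Briest et al.~\cite{BCKW10}, show that scaling loses a
factor of $O(\log K)$ when the starting prices are within a factor $K$ of a target on
{\em every} set. We use the same averaging over scales, but our starting prices are within
a factor $\cm$ of the values only {\em in total}. That bound comes from minimality, in the
spirit of the minimal-cover argument of Demaine et al.~\cite{DFHS06} for unique coverage
with sets of bounded size.

\section{Problem definition and preliminaries}\label{prelim}

\paragraph{Allocations and profit.}
Item $e\in[m]$ has an integer capacity $c_e$, where we may assume $1\le c_e\le n$, and
$\cm=\max_e c_e$. Customer $j\in[n]$ has a valuation $v_j:2^{[m]}\to\mathbb R_+$ with
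$v_j(\emptyset)=0$. We take valuations to be monotone; Remark~\ref{nonmon} removes this
assumption. A valuation $v$ is {\em subadditive} if $v(A\cup B)\le v(A)+v(B)$ for all
$A,B$. For $p\in\mathbb R_+^m$, write $p(S)=\sum_{e\in S}p_e$.

An {\em allocation} is a tuple $(S_1,\ldots,S_n)$ of sets of items in which each item $e$
occurs at most $c_e$ times. Its {\em welfare} is $\sum_j v_j(S_j)$, and $\OPT_\swm$ is the
largest welfare of an allocation. A {\em solution} is an allocation together with prices
$p\in\mathbb R_+^m$ such that $p(S_j)\le v_j(S_j)$ for all $j$. Its {\em profit} is
$\sum_j p(S_j)$.

As in~\cite{EFS}, an algorithm can evaluate $v_j(S)$, and can make {\em demand queries},
which return a maximizer of $v_j(S)-p(S)$ for given $p\in\mathbb R_+^m$. Our pricing step
uses only the $n$ values of the allotted sets.

\paragraph{Welfare algorithms.}
The standard relaxation of the SWM problem is
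\begin{equation}
\max\Bigl\{\sum_{j,S}v_j(S)x_{j,S}\ :\ \sum_S x_{j,S}\le1\ \ \forall j,\quad
\sum_j\sum_{S\ni e}x_{j,S}\le c_e\ \ \forall e,\quad x\ge0\Bigr\}.
\tag{P}\label{lp}
\end{equation}
Its optimum is denoted by $\OPT$, so $\OPT\ge\OPT_\swm$. A polynomial-time algorithm
{\em verifies an integrality gap of $\alpha$} for \eqref{lp}, or for another
LP-relaxation, if on every valuation profile it finds an allocation whose welfare is at
least $1/\alpha$ times the LP optimum. In particular, it is an $\alpha$-approximation
algorithm for the SWM problem. The one result that our proof quotes is the following.

\begin{fact}[Feige~\cite{F09}]\label{feige}
If all capacities are $1$ and the valuations are monotone and subadditive, then a
randomized polynomial-time algorithm using demand queries finds an allocation of expected
welfare at least $\OPT/2$.
\end{fact}

It extends to general capacities by the usual device of treating copies as distinct items.

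\begin{myclaim}\label{copies}
Fact~\ref{feige} holds for arbitrary capacities.
\end{myclaim}

\begin{proof}
Replace each item $e$ by $c_e\le n$ copies of capacity $1$. For a set $A$ of copies, let
$\pi(A)$ be the set of items with a copy in $A$, and put $v'_j(A)=v_j(\pi(A))$. Since
$\pi(A\cup B)=\pi(A)\cup\pi(B)$, each $v'_j$ is monotone and subadditive. To answer a
demand query for $v'_j$, keep only a cheapest copy of each item and query $v_j$.

The new instance has LP optimum at least $\OPT$. Indeed, take an optimal $x$ for
\eqref{lp}, and spread each $x_{j,S}$ evenly over all ways of choosing one copy of every
item in $S$. This preserves the objective and the total weight of each customer, and each
copy of $e$ receives a $1/c_e$ share of the load of $e$, which is at most $1$. Now apply
Fact~\ref{feige} to get disjoint sets $A_1,\ldots,A_n$. Then
$(\pi(A_1),\ldots,\pi(A_n))$ is an allocation for the original instance with the same
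welfare.
\end{proof}

\section{The pricing algorithm and its applications}\label{alg}
Fix an allocation $(S_1,\ldots,S_n)$ and let $w_j=v_j(S_j)$. Customers with $w_j=0$ will
receive nothing, and we delete them; if nobody remains, there is nothing to do. Thus every
$w_j$ is positive and every $S_j$ is nonempty.

Call $q\in\mathbb R_+^m$ a {\em cover} if $q(S_j)\ge w_j$ for all $j$, and call customer
$j$ {\em tight} if $q(S_j)=w_j$. If the prices form a minimal cover, the tight customers
already buy at least one copy of every item with a positive price. A discount attracts more
customers, but it can never sell more than $\cm$ copies of an item. So sales, measured at
the undiscounted prices, vary by a factor of at most $\cm$ over all discounts. This is the
source of the logarithm.

\begin{algorithm}[ht]
\caption{Pricing an allocation}\label{pricealg}
\algsetup{linenodelimiter=.}
\begin{algorithmic}[1]
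\REQUIRE an allocation $(S_1,\ldots,S_n)$ with values $w_j=v_j(S_j)>0$
\STATE Start with the cover in which $q_e=\max_j w_j$ for all $e$. For $e=1,\ldots,m$ in
turn, lower $q_e$ to the least nonnegative value for which $q$ is still a cover.
\STATE For $t\in(0,1]$, let $\sigma(t)$ be the solution with prices $tq$ in which customer
$j$ receives $S_j$ if $t\le r_j:=w_j/q(S_j)$, and receives nothing otherwise. Return the
most profitable of $\sigma(r_1),\ldots,\sigma(r_n)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
Since $q$ is a cover, every $r_j$ lies in $(0,1]$. Each $\sigma(t)$ is a solution:
$t\le r_j$ says exactly that $j$ can afford $S_j$ at prices $tq$, and dropping customers
violates no capacity. The algorithm runs in polynomial time, since step 1 simply subtracts
from $q_e$ the smallest of $q_e$ and the slacks $q(S_j)-w_j$ with $e\in S_j$.

\begin{lemma}\label{price}
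The profit $R$ obtained by Algorithm~\ref{pricealg} satisfies
$\sum_j w_j\le(1+\ln\cm)\,R$.
\end{lemma}

\begin{proof}
For $t\in(0,1]$, let $D(t)=\sum_{j:\,r_j\ge t}q(S_j)$, so that $\sigma(t)$ has profit
$tD(t)$. If $D(t)>0$, then raising $t$ to the smallest $r_j\ge t$ does not change $D(t)$.
Hence
\begin{equation}
D(t)\le R/t. \label{first}
\end{equation}

If step 1 leaves $q_e>0$, then the decrease of $q_e$ was stopped by a tight customer $j$
with $e\in S_j$. That customer stays tight, because prices only fall and $q$ remains a
cover. Since $D(1)$ is the sum of $q(S_j)$ over the tight customers, it follows that
$\sum_e q_e\le D(1)\le R$. Each item lies in at most $\cm$ of the sets $S_j$, so
\begin{equation}
D(t)\le\sum_j q(S_j)\le\cm\sum_e q_e\le\cm R. \label{second}
\end{equation}
Using \eqref{second} for $t\le1/\cm$ and \eqref{first} for larger $t$, we obtain
\[
\sum_j w_j=\sum_j r_j\,q(S_j)=\int_0^1D(t)\,dt
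\le\int_0^{1/\cm}\cm R\,dt+\int_{1/\cm}^1\frac Rt\,dt=(1+\ln\cm)\,R. \qedhere
\]
\end{proof}

We can now prove the theorem. The statement below contains Theorem~\ref{results}, because
$\OPT\ge\OPT_\swm$.

\begin{theorem}\label{mainthm}
In polynomial time, one can compute a solution with

\noindent
(i) expected profit at least $\OPT/\bigl(2(1+\ln\cm)\bigr)$, for subadditive valuations;

\noindent
(ii) profit at least $\OPT_\swm/\bigl(\alpha(1+\ln\cm)\bigr)$, for any class of
valuations, given an $\alpha$-approximation algorithm $\mathcal A$ for its SWM problem. If
$\mathcal A$ verifies an integrality gap of $\alpha$ for some LP-relaxation, then
$\OPT_\swm$ may be replaced by the optimum of that LP.
\end{theorem}

\begin{proof}
Compute an allocation, using Claim~\ref{copies} for part (i) and $\mathcal A$ for part
(ii), and pass it to Algorithm~\ref{pricealg}. By Lemma~\ref{price}, the profit is at least
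the welfare of this allocation divided by $1+\ln\cm$. If the allocation is random, this
holds for every outcome, and the bound follows in expectation.
\end{proof}

\begin{remark}\label{nonmon}
Lemma~\ref{price} does not use monotonicity. If the valuations are not monotone, run the
welfare algorithm on $\bar v_j(S)=\max_{T\subseteq S}v_j(T)\ge v_j(S)$, and shrink each
allotted set to a maximizing subset before pricing. A set demanded under $v_j$ is also
demanded under $\bar v_j$. A maximizing subset of $S$ is found by one demand query, with
price $0$ on $S$ and prohibitive prices elsewhere. Finally, $\bar v_j$ is subadditive if
$v_j$ is, since then $v_j(T)\le v_j(T\cap A)+v_j(T\cap B)$ for $T\subseteq A\cup B$.
\end{remark}

\begin{remark}
The factor in Lemma~\ref{price} is within an additive $\frac12$ of the best possible. In
the standard example there are $\cm$ copies of one item, and customer $j\in[\cm]$ values it
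at $1/j$. No price earns more than $1$, while the welfare is $H_{\cm}>\frac12+\ln\cm$. The
dual prices of~\cite{EFS} do have a side benefit that is not part of the theorem, namely an
approximate one-sided envy-freeness~\cite[Remark 3.7]{EFS}. We make no such claim for our
prices.
\end{remark}

\subsection{Applications}\label{apps}

\paragraph{Arbitrary valuations and tollbooth pricing.}
Both applications in~\cite{EFS} follow from Theorem~\ref{mainthm}(ii) with the welfare
algorithms used there. The $O(\sqrt m)$-approximation for arbitrary
valuations~\cite{R88,KS04} gives a factor of $O(\sqrt m\log\cm)$ for profit. The
$O(1)$-approximation for customers who want paths in a tree~\cite[Section 3.1]{EFS} gives
$O(\log\cm)$ for the non-single-minded tollbooth problem.

\paragraph{Submodular valuations without demand queries.}
Since part (ii) accepts any approximation algorithm, the whole procedure can be
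combinatorial. If $v_j$ is monotone and submodular, then so is the valuation $v'_j$ in
Claim~\ref{copies}, because $\pi$ preserves unions and
$\pi(A\cap B)\subseteq\pi(A)\cap\pi(B)$. For such valuations and unit capacities, giving
each item in turn to a customer with the largest marginal value is a $2$-approximation for
welfare~\cite{LLN06}. Running this on the copies, and then Algorithm~\ref{pricealg}, gives
profit at least $\OPT_\swm/\bigl(2(1+\ln\cm)\bigr)$ deterministically, using only value
queries.

\begin{thebibliography}{99}\small

\bibitem{AH06}
G.~Aggarwal and J.~Hartline. Knapsack auctions. In {\em Proc.\ SODA}, 2006.

\bibitem{AS16}
E.~Anshelevich and S.~Sekar. Price doubling and item halving: robust revenue guarantees
for item pricing. arXiv:1611.02442, 2016.

\bibitem{BBM08}
M.-F.~Balcan, A.~Blum, and Y.~Mansour. Item pricing for revenue maximization. In
{\em Proc.\ EC}, 2008.

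\bibitem{BCKW10}
P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M.~Weinberg. Pricing randomized allocations. In
{\em Proc.\ SODA}, 2010.

\bibitem{BK06}
P.~Briest and P.~Krysta. Single-minded unlimited supply pricing on sparse instances. In
{\em Proc.\ SODA}, 2006.

\bibitem{CV02}
R.~Carr and S.~Vempala. Randomized metarounding. {\em Random Structures and Algorithms},
20(3):343--352, 2002.

\bibitem{CDKT19}
S.~Chawla, S.~Deep, P.~Koutris, and Y.~Teng. Revenue maximization for query pricing.
{\em PVLDB}, 13(1):1--14, 2019. arXiv:1909.00845.

\bibitem{CTT19}
S.~Chawla, Y.~Teng, and C.~Tzamos. Buy-many mechanisms are not much better than item
pricing. In {\em Proc.\ EC}, 2019. arXiv:1902.10315.

\bibitem{CS08}
M.~Cheung and C.~Swamy. Approximation algorithms for single-minded envy-free
profit-maximization problems with limited supply. In {\em Proc.\ FOCS}, 2008.

\bibitem{DFHS06}
E.~Demaine, U.~Feige, M.~Hajiaghayi, and M.~Salavatipour. Combination can be hard:
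approximability of the unique coverage problem. In {\em Proc.\ SODA}, 2006.

\bibitem{EFS}
K.~Elbassioni, M.~Fouz, and C.~Swamy. Approximation algorithms for non-single-minded
profit-maximization problems with limited supply. arXiv:1312.0137, 2013. Short version in
{\em Proc.\ WINE}, 2010.

\bibitem{F09}
U.~Feige. On maximizing welfare when utility functions are subadditive. {\em SIAM Journal
on Computing}, 39(1):122--142, 2009. Preliminary version in {\em Proc.\ STOC}, 2006.

\bibitem{GHKKKM05}
V.~Guruswami, J.~Hartline, A.~Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry. On
profit-maximizing envy-free pricing. In {\em Proc.\ SODA}, 2005.

\bibitem{KS04}
S.~Kolliopoulos and C.~Stein. Approximating disjoint-path problems using packing integer
programs. {\em Mathematical Programming}, 99:63--87, 2004.

\bibitem{LLN06}
B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal
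utilities. {\em Games and Economic Behavior}, 55(2):270--296, 2006.

\bibitem{R88}
P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing
integer programs. {\em Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\end{thebibliography}
\end{document}
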